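\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Wc}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\textsc{Maximal Nodal Length\\ for Eigenfunctions on the Flat Torus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best constant in Yau's upper bound for the nodal length on flat
two-dimensional tori. For a positive proportion of the eigenvalues $4\pi^2n$
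of the standard torus, we prove that every eigenfunction has nodal length at
most $2\sqrt{2n}$, with equality only for square grids. The answer depends on
the arithmetic of $n$: the bound fails whenever $5$ divides $n$. We also prove
that the bound given by Crofton's formula, which is attained on the sphere,
can be improved by a fixed factor on all flat tori at once.

The main step is a sharp two-sided estimate, valid in every dimension, for
the expected nodal volume of a sum of plane waves with independent phases.
It is transferred to individual eigenfunctions through local limits, and made
exact by an analysis of avoided crossings.

\smallskip
\noindent\textbf{Keywords and Phrases:} Toral Eigenfunctions, Nodal Length,
Sharp Constants, Khintchine's Inequality, Reflection Groups.

\smallskip
\noindent\textbf{AMS Classification:} 35P20, 58J50, 60G60, 60E15, 11P21
\end{abstract}

\section{Introduction and main results}

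\subsection{Toral eigenfunctions}

Let $\Gamma\subset\R^2$ be a lattice and $T=\R^2/\Gamma$ the corresponding flat
torus, of area $|T|$. By an \emph{eigenfunction} we mean a real, non-zero
solution of $\Delta f+Ef=0$ on $T$ with $E>0$. It is a finite sum
\begin{equation}\label{e:f}
f(x)=\sum_{k=1}^m a_k\cos\big(\sqrt E\,\xi_k\cdot x+\theta_k\big),
\qquad a_1\ge\dots\ge a_m>0,
\end{equation}
where the $\xi_k$ are unit vectors and $\xi_k\ne\pm\xi_l$ for $k\ne l$.

On the standard torus $\R^2/\Z^2$ the eigenvalues are $E_n=4\pi^2n$, with $n$
in the set $S$ of positive integers that are sums of two squares. The
frequencies available for $E_n$ form the set
\[
\Lambda_n=\{\lambda\in\Z[i]:|\lambda|^2=n\}.
\]
Its cardinality is the dimension of the eigenspace, and tends to infinity
along a subsequence of density one in $S$.

\subsection{Nodal length: typical and extremal values}

Write $\Lc(f)$ for the length of $f^{-1}(0)$ and
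\[
\rho(f)=\frac{\Lc(f)}{\sqrt E\,|T|}
\]
for the \emph{nodal density}, which does not change when $T$ is dilated.
Yau's conjecture \cite{Ya}, proved for analytic metrics by Donnelly and
Fefferman \cite{DF}, says that $\rho(f)$ stays between two positive constants.

The typical value of $\rho$ is well understood. For Gaussian eigenfunctions of
the standard torus its mean is $1/(2\sqrt2)=0.3535\ldots$ \cite{RW}, and its
variance tends to zero as the multiplicity grows \cite{KKW}. For almost all
$n$, Sartori \cite{Sa} showed that the length is also governed by a Gaussian
model for deterministic eigenfunctions whose coefficients are of roughly equal
size.

We are concerned with the \emph{largest} value of $\rho$. On the unit sphere
the corresponding question was answered by Gichev \cite{Gi}: by Crofton's
formula a spherical harmonic of degree $l$ has nodal length at most $2\pi l$,
and $\re(x_1+ix_2)^l$ attains this. On a flat torus the same argument gives\begin{equation}\label{e:half}
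\rho(f)\le\tfrac12
\end{equation}
(see Lemma~\ref{l:crofton}). The simplest competitor is the \emph{square grid},
meaning \eqref{e:f} with $m=2$, $a_1=a_2$ and $\xi_1\perp\xi_2$. Its nodal set
consists of two perpendicular families of lines, and its density is
$\sqrt2/\pi=0.4501\ldots$. As $\Lambda_n$ is invariant under multiplication by
$i$, every eigenspace of the standard torus contains square grids. Hence
\[
\Mc_n:=\sup\{\Lc(f): f\text{ an eigenfunction on }\R^2/\Z^2
\text{ with eigenvalue }E_n\}
\]
satisfies $2\sqrt{2n}\le\Mc_n\le\pi\sqrt n$. We know of no earlier
determination of $\Mc_n$, even asymptotically, along a sequence of growing
multiplicity, and of no uniform improvement of \eqref{e:half}.

\subsection{Statement of the main results: the longest nodal set}

Given an integer $L\ge1$, call the eigenfunction \eqref{e:f} \emph{$L$-free} if
\[
q_1\xi_1+\dots+q_m\xi_m\ne0\qquad\text{for all }q\in\Z^m\text{ with }
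0<|q_1|+\dots+|q_m|\le L.
\]
Our first result is exact. It assumes nothing about the size of the
eigenvalue, the number of frequencies, or the amplitudes and phases.

\begin{theorem}\label{t:free}
There is an absolute constant $L$ such that every $L$-free eigenfunction $f$ on
a flat two-dimensional torus satisfies
\[
\Lc(f)\le\frac{\sqrt2}{\pi}\,\sqrt E\,|T|.
\]
Equality holds if and only if $f$ is a square grid.
\end{theorem}

On the standard torus, whether this hypothesis holds is mostly decided by the
small prime factors of $n$. Call a prime $p\equiv1\pmod4$ \emph{split}, and let
$S_y$ be the set of $n\in S$ with no split prime factor $p\le y$. Let $S^\ast$
be the set of $n\in S$ such that
\[
\Mc_n=2\sqrt{2n}\quad\text{and the only maximisers are the square grids.}
\]

\begin{theorem}\label{t:arith}
\begin{itemize}
\item[\rm(a)] $S^\ast$ contains all powers of all sufficiently large split
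primes.
\item[\rm(b)] The upper density of $S_y\setminus S^\ast$ relative to $S_y$ tends
to zero as $y\to\infty$. In particular $S^\ast$ has positive lower density in
$S$.
\item[\rm(c)] If $n\in S$ and $5\mid n$, then
$\Mc_n\ge(4+2\sqrt2)\sqrt{n/5}>2\sqrt{2n}$.
\end{itemize}
\end{theorem}

The multiples of $5$ have density $1/5$ in $S$. Thus $\Mc_n/\sqrt n$ does not
converge along any subsequence of density one.

For arbitrary eigenfunctions we have the following.

\begin{theorem}\label{t:gap}
Let $\rho^\ast$ be the supremum of $\rho(f)$ over all flat two-dimensional tori
and all their eigenfunctions. Then
\[
0.4930\ldots=\frac{3(1+\sqrt3)}{2\pi\sqrt7}\le\rho^\ast<\frac12 .
\]
\end{theorem}

The lower bound comes from the tiling of the plane by reflections of a triangle
with angles $\pi/2,\pi/3,\pi/6$. We expect it to be the value of $\rho^\ast$,
but do not prove this. Nor do we determine $\Mc_n$ for every $n$. Both $L$ and
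the gap $\frac12-\rho^\ast$ are obtained by compactness, and are not explicit.

The constant $\sqrt2/\pi$ comes from the next inequality, which holds in every
dimension. Let $\xi_1,\dots,\xi_m\in\R^d$ be unit vectors, $a_1,\dots,a_m>0$,
and let $\phi_1,\dots,\phi_m$ be independent and uniform on $\R/2\pi\Z$. Set
\begin{equation}\label{e:G}
G(y)=\sum_{k=1}^ma_k\cos(\xi_k\cdot y+\phi_k),\qquad y\in\R^d .
\end{equation}
For a stationary random field such as $G$ we denote by $\rho(G)$ the expected
$(d-1)$-dimensional measure of its zero set in a unit cube.

\begin{theorem}\label{t:phases}
For all $d$, $m$, $\xi_k$ and $a_k$,
\[
\frac1\pi\le\rho(G)\le\frac{\sqrt2}{\pi}.
\]
\end{theorem}

A single plane wave attains the lower bound, and for $d\ge2$ a square grid
attains the upper bound.

\subsection{On the proofs of the main results}

The density $\rho(G)$ is an integral over the hypersurface
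$\sum a_k\cos\phi_k=0$ in the torus of phases, and this hypersurface does not
depend on the directions $\xi_k$. When all directions coincide, $G$ is a single
plane wave and the integral equals $1/\pi$. Since the hypersurface is invariant
under changes of sign of the coordinates, the general case can be compared with
this one through Szarek's sharp form of Khintchine's inequality \cite{Sz}. The
same pairing of a projection formula with Khintchine's inequality is used in
convex geometry, for instance by Barthe and Naor \cite{BN}.

An $L$-free eigenfunction seen from a random point has the same moments as $G$
up to order $L$. This is Bourgain's derandomisation \cite{Bo}, developed in
\cite{BW} and applied to nodal length in \cite{Sa}. Those papers deal with
Gaussian limits, whereas here the extremal limit is far from Gaussian. To pass
to the limit for arbitrary coefficients, we show that nodal length cannot
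concentrate on small sets. This uses Zygmund's observation \cite{Zy} that the
chords of a circle are almost distinct, through a theorem of Nazarov \cite{Na}.

These steps show that a near-maximiser is close to a square grid. Finally, a
perturbation of size $\varepsilon$ opens a positive fraction of the crossings
of the grid, and each opened crossing saves a length of order
$\sqrt\varepsilon$. This outweighs all other effects and removes the error term.

\subsection{Plan of the paper}

In \S\ref{s:main} we deduce Theorems~\ref{t:free}--\ref{t:gap} from
Theorem~\ref{t:phases} and three propositions. In \S\ref{s:phases} we prove
Theorem~\ref{t:phases} and its stability version. Convergence of the nodal
density is proved in \S\ref{s:conv}, and perturbations of the grid are treated
in \S\ref{s:grid}.

\section{Proofs of the main results}\label{s:main}

\subsection{Local limits}

Except in \S\ref{ss:arith}, we dilate $T$ so that $E=1$. Let $\mu$ be the
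uniform probability measure on $T$, $Z=f^{-1}(0)$, and $\Hc^k$ the
$k$-dimensional Hausdorff measure. We call $f$ \emph{normalised} if
$\int f^2d\mu=1$, that is, $\sum a_k^2=2$. The letters $C,c$ denote positive
absolute constants that may change from line to line.

If $\mathbf n$ is the unit normal to $Z$, then for every unit vector $e$ and
Borel set $A\subset T$ the area formula gives
\begin{equation}\label{e:proj}
\frac1{|T|}\int_{Z\cap A}|\mathbf n\cdot e|\,d\Hc^1
=\int\#\{t\in[0,1):x+te\in Z\cap A\}\,d\mu(x).
\end{equation}
Let $N'_e(x)$ be the number of zeros of $t\mapsto f(x+te)$ with $0<\re t<1$ and
$\im t>0$. We ignore the null set of $x$ for which this function vanishes
identically, and write $de$ for the uniform probability measure on the circle.

\begin{lemma}\label{l:crofton}
$\displaystyle\rho(f)\le\frac12-\frac\pi2\iint N'_e\,d\mu\,de$.
\end{lemma}

\begin{proof}
A non-zero sum of $2m$ exponentials with frequencies in $[-1,1]$ has at most
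$s/\pi+2m$ zeros in the strip $0\le\re t\le s$
\cite[Part III, Problem 206.2]{PS}. Average over $x$ and let $s\to\infty$. For
$A=T$, the right side of \eqref{e:proj} is then at most
$1/\pi-\int N_e'\,d\mu$. Now average over $e$, using
$\int|\mathbf n\cdot e|\,de=2/\pi$.
\end{proof}

Let $\Wc$ be the space of entire functions on $\C^2$ that are real on $\R^2$
and solve $\Delta F+F=0$, with the topology of locally uniform convergence. If
$f$ is normalised, then
\begin{equation}\label{e:growth}
\int|f(x+z)|^2d\mu(x)\le e^{2|\im z|},\qquad z\in\C^2.
\end{equation}
Let $f_j$ be normalised eigenfunctions on tori $T_j$, and let $X_j$ be uniform
on $T_j$. By \eqref{e:growth} and Montel's theorem, the random functions
$F_j=f_j(X_j+\cdot)$ are tight in $\Wc$. If they converge in law to $F$, we call
$F$ the \emph{local limit} of $(f_j)$. It is stationary, and $\E F(0)^2\le1$.

\begin{proposition}\label{p:conv}
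If $(f_j)$ has local limit $F$, then $F\not\equiv0$ almost surely and
$\rho(f_j)\to\rho(F)$. Moreover, if $G_j$ are any stationary random elements of
$\Wc\setminus\{0\}$ converging in law to $F$, then
$\rho(F)\le\liminf\rho(G_j)$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:free}}

We need two more facts. The first describes near-equality in
Theorem~\ref{t:phases}.

\begin{proposition}\label{p:stab}
Let $G_j$ be fields of the form \eqref{e:G}, with amplitudes $a^{(j)}$ arranged
in non-increasing order and with $\sum_k(a_k^{(j)})^2=2$. If
$\rho(G_j)\to\sqrt2/\pi$, then $a^{(j)}\to(1,1,0,0,\dots)$ in $\ell^2$.
\end{proposition}

The second is Theorem~\ref{t:free} in a fixed neighbourhood of the grid.

\begin{proposition}\label{p:grid}
There is an absolute $\varepsilon_0>0$ with the following property. Let $f$ be
a $10$-free eigenfunction with $a_1=1$, $|\xi_1\cdot\xi_2|\le\frac1{10}$ and
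\[
\varepsilon^2:=(a_2-1)^2+\sum_{k\ge3}a_k^2\le\varepsilon_0^2 .
\]
Then $\rho(f)\le\sqrt2/\pi$, with equality only if $f$ is a square grid.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:free}, assuming Theorem \ref{t:phases} and
Propositions \ref{p:conv}--\ref{p:grid}]
Suppose that no $L$ works. Then for every $j$ there is a normalised $j$-free
eigenfunction $f_j$, not a square grid, with $\rho(f_j)\ge\sqrt2/\pi$. Let
$G_j$ be the field \eqref{e:G} with the amplitudes and directions of $f_j$.
These fields satisfy the analogue of \eqref{e:growth}, so after passing to a
subsequence both $F_j$ and $G_j$ converge in law. Let $F$ be the limit of $F_j$.

For $r\le j$ and $y_1,\dots,y_r\in\R^2$, expand $F_j(y_1)\cdots F_j(y_r)$ into
exponentials. A term has non-zero mean only if its frequencies $\pm\xi_k$ add
up to zero. Since $f_j$ is $j$-free, this happens only when they cancel in
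pairs, and then the phases $\theta_k$ cancel as well. Hence
\[
\E\,F_j(y_1)\cdots F_j(y_r)=\E\,G_j(y_1)\cdots G_j(y_r).
\]
Also $\E e^{tG_j(y)}\le e^{t^2/2}$ for real $t$. So all moments converge, and
the limiting moments determine the finite-dimensional distributions. Therefore
$G_j\to F$ in law.

By Proposition~\ref{p:conv} and Theorem~\ref{t:phases},
\[
\frac{\sqrt2}\pi\le\lim\rho(f_j)=\rho(F)\le\liminf\rho(G_j)
\le\limsup\rho(G_j)\le\frac{\sqrt2}\pi .
\]
By Proposition~\ref{p:stab} the amplitudes of $f_j$ tend to $(1,1,0,\dots)$ in
$\ell^2$. We may assume that the first two directions converge, to $\zeta_1$
and $\zeta_2$. Then $F$ has the law of
$\cos(\zeta_1\cdot y+\phi_1)+\cos(\zeta_2\cdot y+\phi_2)$. Writing this sum as a
product gives
\[
\rho(F)=\frac{|\zeta_1+\zeta_2|+|\zeta_1-\zeta_2|}{2\pi},
\]
which equals $\sqrt2/\pi$ only if $\zeta_1\perp\zeta_2$. For large $j$,
Proposition~\ref{p:grid} now applies to a multiple of $f_j$ and gives
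$\rho(f_j)<\sqrt2/\pi$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:arith}}\label{ss:arith}

Fix $L$ as in Theorem~\ref{t:free}. Say that $n\in S$ is \emph{free} if all
eigenfunctions with eigenvalue $E_n$ are $L$-free. Free integers belong to
$S^\ast$. We show that there are many of them by adding one prime at a time, as
Bombieri and Bourgain do in \cite{BB}.

Let $D$ be the set of products of split primes, including $1$. If $n_1$ is the
largest divisor of $n\in S$ in $D$, then $\Lambda_n$ is a complex multiple of
$\Lambda_{n_1}$. So $n$ is free if and only if $n_1$ is. Clearly $1$ is free.

Let $h\in D$ be free, let $p=\varpi\bar\varpi$ be a split prime not dividing
$h$, and let $v\ge1$. Each element of $\Lambda_{hp^v}$ is uniquely of the form
$\bar\varpi^{\,v}(\varpi/\bar\varpi)^l\lambda$ with $0\le l\le v$ and
$\lambda\in\Lambda_h$. If $hp^v$ is not free, a relation of length at most $L$
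gives
\begin{equation}\label{e:poly}
\sum_{l=0}^vA_l\,(\varpi/\bar\varpi)^l=0,
\end{equation}
where the polynomial $\sum A_lz^l$ is a sum of at most $L$ monomials
$\lambda z^l$. This polynomial is non-zero because $h$ is free.

\smallskip
(a) If $h=1$, then $|A_l|\le L$ for all $l$, and \eqref{e:poly} forces
$\bar\varpi$ to divide the leading coefficient. Hence $p\le L^2$.

\smallskip
(b) We have $|\Lambda_h|=4\tau(h)$, where $\tau$ is the divisor function, and
$\varpi/\bar\varpi$ determines $p$. By \eqref{e:poly}, for given free $h$ and
given $v$ there are at most $v\,(5\tau(h)(v+1))^L$ primes $p\nmid h$ for which
$hp^v\in D$ is not free.

Let $B_y$ be the set of non-free integers $b=hp^v\in D$ such that $h$ is free,
$p>y$, and all prime factors of $h$ are smaller than $p$. Listing the split
prime factors in increasing order shows that every non-free $n\in S_y$ has a
divisor in $B_y$. For $b\in B_y$ we have $\log b\le\tau(h)(v+1)\log p$. So for
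$P\ge2$ the elements with $P<p\le2P$ contribute to $\sum(\log b)/b$ at most
\[
\log(2P)\sum_{v\ge1}\frac{v\,(5(v+1))^{L+1}}{P^v}
\prod_{\substack{q\le2P\\ q\text{ prime}}}\ \sum_{k\ge0}\frac{(k+1)^{L+1}}{q^k}
\le\frac{C(\log 2P)^{C}}{P}.
\]
Summing over $P=y,2y,4y,\dots$ gives
\begin{equation}\label{e:By}
\sum_{b\in B_y}\frac{\log b}{b}\le Cy^{-1/2}.
\end{equation}

Let $S(X)=|S\cap[1,X]|$. Landau \cite{La} proved that $S(X)$ is asymptotic to a
positive constant times $X/\sqrt{\log X}$. For $b\in D$, the multiples of $b$ in
$S$ form the set $bS$. If $2\le b\le X$ then
$\log(2X)\le C\log(2X/b)\log b$, and so
\[
S(X/b)\le C\,S(X)\,\frac{\log b}{b}.
\]
By \eqref{e:By}, the non-free elements of $S_y$ have upper density at most
$Cy^{-1/2}$ in $S$. On the other hand, inclusion--exclusion shows that $S_y$ has
density
\[
\prod_{p\le y,\ p\text{ split}}\Big(1-\frac1p\Big)\ge\frac c{\log y}
\]
in $S$. This proves (b).

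\smallskip
(c) The function
\[
f_5(x)=\sin(2\pi x_1)\sin(2\pi x_2)\big(\cos(2\pi x_1)-\cos(2\pi x_2)\big)
\]
has eigenvalue $E_5$ and nodal length $4+2\sqrt2$. If $5\mid n$, choose
$\lambda\in\Lambda_{n/5}$ and identify $\R^2$ with $\C$. Then $f_5(\lambda x)$
has eigenvalue $E_n$ and nodal length $(4+2\sqrt2)|\lambda|$. \qed

\subsection{Proof of Theorem \ref{t:gap}}

A bounded chamber of a discrete reflection group in the plane is a rectangle or
one of three triangles \cite[Chapters V, VI]{Bk}. Its first Dirichlet
eigenfunction extends by odd reflection to a doubly periodic eigenfunction,
whose nodal set is the union of the mirrors. If the chamber is scaled to have
first eigenvalue $1$, the nodal density is its perimeter divided by twice its
area. For a rectangle this is at most $\sqrt2/\pi$. For the triangles, the
classical values of the first eigenvalue (see \cite{BH}) give:
\[
\begin{array}{l|c|c}
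\text{triangle}&\text{first eigenvalue}&\text{nodal density}\\ \hline
\text{equilateral, side }a&16\pi^2/(3a^2)&3/(2\pi)=0.4774\ldots\\
\text{right isosceles, legs }a&5\pi^2/a^2&(2+\sqrt2)/(\pi\sqrt5)=0.4860\ldots\\
\text{half-equilateral, hypotenuse }a&112\pi^2/(9a^2)&
3(1+\sqrt3)/(2\pi\sqrt7)=0.4930\ldots
\end{array}
\]
Call the last number $\rho_0$. We have shown that $\rho^\ast\ge\rho_0$.

Suppose that $\rho(f_j)\to1/2$. We may assume that the $f_j$ are normalised and
have a local limit $F$. By Proposition~\ref{p:conv}, $\rho(F)=1/2$. We shall
show that $\rho(F)\le\rho_0$.

Let $U$ be the set of pairs $(H,e)$, with $H\in\Wc$ and $e$ a unit vector, for
which $t\mapsto H(te)$ is not identically zero and has a zero with $0<\re t<1$
and $\im t>0$. By Hurwitz's theorem $U$ is open. By Lemma~\ref{l:crofton},
$\int\Pb((F_j,e)\in U)\,de\to0$, and so $\int\Pb((F,e)\in U)\,de=0$. By
stationarity and Fubini's theorem, almost surely $(F(y+\cdot),e)\notin U$ for
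almost every $(y,e)$. Since $U$ is open, this then holds for every $(y,e)$. In
other words, the restriction of $F$ to any real line either vanishes identically
or has only real zeros.

If $F^{-1}(0)$ had non-zero curvature at a regular point, the restriction of $F$
to the tangent line would have a double zero. Moving that line slightly to one
side would produce non-real zeros. So the regular part of $F^{-1}(0)$ is
straight. The singular zeros are isolated crossings of smooth arcs \cite{Ch}.
By analyticity, $F^{-1}(0)$ is therefore a locally finite union of lines.

If $r$ is the reflection in one of these lines, then $F+F\circ r$ has zero
Cauchy data on it, so $F\circ r=-F$. Thus the lines are the mirrors of a
discrete reflection group. There are three cases.
\begin{itemize}
\item There are finitely many lines. Their length per unit area is $0$.
\item The chambers are bounded. Then $F$ has constant sign in each chamber, so
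the first eigenvalue of the chamber is $1$. The length per unit area is at most
$\rho_0$.
\item The lines are parallel, with some spacing $w$, apart from at most one
perpendicular line. In suitable coordinates
$F=\sum_{k\ge1}u_k(t)\sin(k\pi s/w)$, with $u_k''=((k\pi/w)^2-1)u_k$. If $w<\pi$,
each non-zero $u_k$ grows exponentially in some direction. This is impossible,
since $\int_{\R^2} F(y)^2(1+|y|)^{-3}dy$ has finite expectation. So the length
per unit area is $1/w\le1/\pi$.
\end{itemize}
By the ergodic theorem, $\rho(F)$ is the expectation of the length per unit
area. Hence $\rho(F)\le\rho_0<1/2$, a contradiction. \qed

\section{Proofs of Theorem \ref{t:phases} and Proposition \ref{p:stab}}
\label{s:phases}

\subsection{Preliminary results}

Let $\epsilon_1,\epsilon_2,\dots$ be independent uniform signs, and put
$K(w)=\E|\sum\epsilon_kw_k|$. Let $W\subset\ell^2$ be the closed cone consisting
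of $0$ and the vectors with exactly two non-zero entries, of equal modulus.
Szarek \cite{Sz} proved that $K(w)\ge1/\sqrt2$ for every unit vector $w\in\R^m$.
De, Diakonikolas and Servedio \cite{DDS} strengthened this to
\begin{equation}\label{e:szarek}
K(w)\ge\frac1{\sqrt2}+c\,\dist(w,W),
\end{equation}
with $c>0$ independent of $m$. Clearly $K(w)\le1$.

Consider the hypersurface
\[
\Sigma=\Big\{\phi\in(\R/2\pi\Z)^m:\sum a_k\cos\phi_k=0\Big\}.
\]
It is smooth outside a finite set. Its unit normal $\nu$ is proportional to
$(a_k\sin\phi_k)_k$. Let $\sigma$ be $(2\pi)^{-m}$ times its surface measure.
The reflection $\phi_k\mapsto-\phi_k$ preserves $\Sigma$ and $\sigma$ and changes
only the sign of $\nu_k$. So in any integral against $\sigma$ of a function of
$\nu$, we may average over the signs of the coordinates.

\begin{lemma}\label{l:coarea}
For every Borel function $\psi\ge0$ on $\Sigma$ and every bounded Borel set
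$B\subset\R^d$,
\[
\E\int_{G^{-1}(0)\cap B}\psi\big((\phi_k+\xi_k\cdot y)_k\big)\,d\Hc^{d-1}(y)
=|B|\int_\Sigma\psi\,\Big|\sum\nu_k\xi_k\Big|\,d\sigma .
\]
\end{lemma}

\begin{proof}
For almost every $\phi$, the set of $y$ for which $(\phi_k+\xi_k\cdot y)_k$ is a
singular point of $\Sigma$ is empty or of codimension at least two, and may be
ignored. The remaining pairs $(y,\phi)$ with $G(y)=0$ form a smooth hypersurface.
Its unit normal $(n_y,n_\phi)$ is proportional to $(\sum\nu_k\xi_k,\nu)$. Its
projections onto the variables $\phi$ and $y$ have normal Jacobians $|n_y|$ and
$|n_\phi|$ respectively. Apply the coarea formula for each projection to the
integral of $\psi|n_y|$ over the part of the hypersurface where $y\in B$.
\end{proof}

Put
\[
z_k=a_ke^{i\phi_k},\qquad V=\sum z_k,\qquad b_k=\re(z_k\overline V).
\]
Almost surely $\sum b_k=|V|^2>0$.

\begin{lemma}\label{l:diag}
Let $\psi\ge0$ be a Borel function on the unit sphere of $\R^m$, invariant under
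changes of sign of the coordinates. Then
\[
\int_\Sigma\psi(\nu)K(\nu)\,d\sigma=\frac1\pi\,\E\,\psi\big(b/\|b\|\big).
\]
In particular $\int_\Sigma K(\nu)\,d\sigma=1/\pi$.
\end{lemma}

\begin{proof}
By averaging over signs, the left side equals
$\int\psi(\nu)|\sum\nu_k|\,d\sigma$. Apply Lemma~\ref{l:coarea} with $d=1$, all
$\xi_k=1$, and $B=[0,2\pi)$. The field is then $\re(Ve^{iy})$. It has exactly two
zeros in $B$, given by $e^{iy}=\pm i\overline V/|V|$. At these zeros
$a_k\sin(\phi_k+y)=\pm b_k/|V|$.
\end{proof}

\subsection{Proof of Theorem \ref{t:phases}}

By Lemma~\ref{l:coarea} and averaging over signs,
\[
\rho(G)=\int_\Sigma\E\Big|\sum\epsilon_k\nu_k\xi_k\Big|\,d\sigma .
\]
By the Cauchy--Schwarz inequality the integrand is at most $1$. Using
Lemma~\ref{l:diag} and $1/\sqrt2\le K(\nu)\le1$, we obtain
\begin{equation}\label{e:deficit}
\begin{split}
\frac{\sqrt2}\pi-\rho(G)&\ge\int_\Sigma\big(\sqrt2K(\nu)-1\big)\,d\sigma
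\ge\int_\Sigma\big(\sqrt2K(\nu)-1\big)K(\nu)\,d\sigma\\
&=\frac1\pi\,\E\big[\sqrt2K(b/\|b\|)-1\big]\ge0 .
\end{split}
\end{equation}
For the lower bound, let $\gamma$ be a standard Gaussian vector in $\R^d$,
independent of the signs. By the symmetry of the signs and Jensen's inequality
in $\gamma$,
\[
\E\Big|\sum\epsilon_k\nu_k\xi_k\Big|
=\sqrt{\frac\pi2}\;\E\Big|\sum\epsilon_k\nu_k\,|\xi_k\cdot\gamma|\Big|
\ge K(\nu).
\]
Integrating gives $\rho(G)\ge1/\pi$. \qed

\subsection{Proof of Proposition \ref{p:stab}}

We omit the index $j$, and extend finite sequences by zeros. By \eqref{e:szarek}
and \eqref{e:deficit}, $\E\dist(b/\|b\|,W)\to0$. Since $\|b\|^2\le2|V|^2$ and
$\E|V|^4\le8$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:dist}
\E\dist(b,W)^2\to0 .
\end{equation}

We first show that no mass escapes to small amplitudes. Fix $J\ge1$. For $k>J$
we have $a_k^2\le2/J$, hence $b_k^2\le2|V|^2/J$. Vectors in $W$ have at most two
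non-zero entries, so
\[
\sum_{k>J}b_k^2\le\dist(b,W)^2+\frac{4|V|^2}J .
\]
On the other hand,
\begin{equation}\label{e:bk}
b_k=a_k^2+\re\big(z_k\,\overline{(V-z_k)}\big),
\end{equation}
with $V-z_k$ independent of $z_k$. Thus
$\E b_k^2=a_k^4+\frac12a_k^2(2-a_k^2)\ge a_k^2$. Taking expectations gives
\[
\limsup_{j\to\infty}\sum_{k>J}a_k^2\le\frac8J .
\]
So the sequence of amplitudes is relatively compact in $\ell^2$.

Let $\alpha$ be a limit point, and define $V$ and $b$ from $\alpha$ by the same
formulas. Using one sequence of phases for all $j$, we see from \eqref{e:dist}
that $b\in W$ almost surely. By \eqref{e:bk}, $b_k\ne0$ almost surely if
$\alpha_k>0$, and $b_k=0$ otherwise. So exactly two entries of $\alpha$ are
positive, and $|b_1|=|b_2|$. Since $b_1+b_2=|V|^2>0$ almost surely, we get
$0=b_1-b_2=\alpha_1^2-\alpha_2^2$. Thus $\alpha=(1,1,0,\dots)$. \qed

\section{Proof of Proposition \ref{p:conv}: convergence of the nodal density}
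\label{s:conv}

\subsection{Auxiliary results}

We use the following theorem of Nazarov \cite[Chapter 3]{Na}. For every
$\kappa>0$ there is $C_\kappa<\infty$ with this property. Let $P$ be a
trigonometric polynomial on $\R/\Z$ such that each non-zero integer is a
difference of two frequencies of $P$ in at most two ways. Then
\begin{equation}\label{e:naz}
\int_0^1|P|^2\le C_\kappa\int_A|P|^2
\qquad\text{for every set $A$ of measure at least }\kappa .
\end{equation}

\begin{lemma}\label{l:small}
There is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such
that $\mu(|f|<\delta)\le\omega(\delta)$ for every normalised eigenfunction on
every flat two-dimensional torus.
\end{lemma}

\begin{proof}
Identify $T$ linearly with $\R^2/\Z^2$. The frequencies of $f$ become a finite
set $\Lambda\subset\Z^2$ lying on an ellipse. Each non-zero vector is therefore
a difference of two of them in at most two ways. For all large integers $N$, the
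map $\lambda\mapsto\lambda_1+N\lambda_2$ is injective on $\Lambda-\Lambda$. Then
$P_N(t)=f(t,Nt)$ has $L^2$ norm $1$ and satisfies \eqref{e:naz}. If
$C_\kappa\delta^2<1$, the set $\{|P_N|<\delta\}$ has measure less than $\kappa$.
The curves $(t,Nt)$ equidistribute as $N\to\infty$, so
$\mu(|f|<\delta)\le\kappa$.
\end{proof}

The next lemma prevents nodal length from concentrating. We write $A^+$ for the
closed $1$-neighbourhood of a set $A\subset T$.

\begin{lemma}\label{l:conc}
Suppose that $\frac12\le\int f^2d\mu\le2$ and $0<\delta<1/3$. For every Borel
set $A\subset T$,
\[
\frac{\Hc^1(Z\cap A)}{|T|}
\le C\Big(\mu(A^+)\log\frac1\delta+\mu(|f|<\delta)+\delta\Big).
\]
\end{lemma}

\begin{proof}
Choose two orthonormal directions in each of which all lines are dense in $T$,
and let $u$ be either of them. Let $N(x;I)$ be the number of zeros of
$t\mapsto f(x+tu)$ in the interval $I$. By \eqref{e:proj} it suffices to bound
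$\int_{A^+}N(x;[0,1])\,d\mu$. Put $R=\log(1/\delta)>1$ and
\[
d(x)=\min\{|t|:|f(x+tu)|\ge\delta\}.
\]
This is finite because the line is dense, and $|d(x+tu)-d(x)|\le|t|$.

For $r\ge R$ let
\[
M_r(x)=\max_{t\in\C,\ |t|\le5r}|f(x+tu)|,\qquad Y_r=(\log M_r-10r)_+ .
\]
By subharmonicity and \eqref{e:growth}, $\int M_r^2\,d\mu\le Cr^2e^{10r}$. Since
$Y_r\le e^{-20r}M_r^2$, we get $\int Y_r\,d\mu\le Ce^{-r}$. If $d(x)\le r$, pick a
real $t_0$ with $|t_0|\le r$ and $|f(x+t_0u)|\ge\delta$. Jensen's formula in the
disc of radius $4r$ about $t_0$ gives
\begin{equation}\label{e:jensen}
N(x;[-r,r])\le C\big(r+Y_r(x)\big).
\end{equation}
Taking $r=4R$, the points of $A^+$ with $d\le4R$ contribute at most
$C(R\mu(A^+)+\delta)$.

Next let $r=2^iR$ with $i\ge2$. Replace $x$ by $x+tu$ and average over
$0\le t\le r/2$. Together with \eqref{e:jensen} at scale $3r$, this gives
\begin{align*}
\int_{\{r<d\le2r\}}N(x;[0,1])\,d\mu
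&\le\frac2r\int_{\{r/2<d\le3r\}}N(x;[-3r,3r])\,d\mu\\
&\le C\mu(r/2<d\le3r)+Ce^{-r}.
\end{align*}
The sets $\{r/2<d\le3r\}$ have bounded overlap and lie in $\{|f|<\delta\}$.
Summing over $i$ finishes the proof.
\end{proof}

Fix a continuous $\chi\ge0$ of integral $1$, supported in the unit disc. For
$H\in\Wc\setminus\{0\}$ put
\[
\ell(H)=\int_{\{y\in\R^2:\,H(y)=0\}}\chi\,d\Hc^1 .
\]
For a stationary field $H$ we have $\rho(H)=\E\ell(H)$.

\begin{lemma}\label{l:cont}
The functional $\ell$ is continuous on $\Wc\setminus\{0\}$.
\end{lemma}

\begin{proof}
A non-zero $H\in\Wc$ has finitely many singular zeros in the closed unit disc
\cite{Ch}. Away from them, the implicit function theorem applies. Let $y_0$ be a
singular zero, of order $k$. Choose two orthonormal directions in which the
$k$-th derivative of $H$ at $y_0$ is non-zero. By Rolle's theorem, every function
close to $H$ has at most $k$ zeros on each segment in these directions lying in
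a fixed neighbourhood of $y_0$. Its nodal length in the disc of radius $r$ about
$y_0$ is therefore at most $4kr$ for all small $r$. Let $r\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:conv}}

By Lemma~\ref{l:small}, $\Pb(|F(0)|<\delta)\le\omega(\delta)$, so $F\not\equiv0$
almost surely. By Lemma~\ref{l:cont}, both $\ell(F_j)$ and $\ell(G_j)$ converge
in law to $\ell(F)$. The claim about $G_j$ follows from Fatou's lemma. Since
$\rho(f_j)=\E\ell(F_j)$, it remains to show that the variables $\ell(F_j)$ are
uniformly integrable.

Drop the index $j$ and let $B=\{x\in T:\ell(f(x+\cdot))>M\}$. By Fubini's
theorem,
\[
\int_B\ell(f(x+\cdot))\,d\mu(x)\le\frac{\Hc^1(Z\cap B^+)}{|T|}.
\]
If $x\in(B^+)^+$, the nodal length of $f(x+\cdot)$ in the disc of radius $3$ is at
least $cM$. The mean of that length is $9\pi\rho(f)\le9\pi/2$, so
$\mu((B^+)^+)\le C/M$. Lemmas~\ref{l:small} and~\ref{l:conc} now give
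\[
\int_B\ell(f(x+\cdot))\,d\mu(x)
\le C\Big(\frac{\log(1/\delta)}M+\omega(\delta)+\delta\Big).
\]
Let $M\to\infty$ and then $\delta\to0$. \qed

\section{Proof of Proposition \ref{p:grid}: perturbations of the grid}
\label{s:grid}

\subsection{A single crossing}

Let $\alpha,\beta\in[\frac23,\frac34]$. On the rectangle
$Q=\{(s,t):|\alpha s|\le\frac\pi2,\ |\beta t|\le\frac\pi2\}$ consider
\[
g(s,t)=\pm2\sin(\alpha s)\sin(\beta t).
\]
Its nodal set is a cross of length $\pi/\alpha+\pi/\beta$.

\begin{lemma}\label{l:cell}
There is an absolute $\eta_0>0$ such that, if $h$ is real analytic near $Q$ and
$\eta=\|h\|_{C^2(Q)}\le\eta_0$, then
\[
\Hc^1\big(\{g+h=0\}\cap Q\big)
\le\frac\pi\alpha+\frac\pi\beta+C\eta^{3/4}-c\,|h(0)|^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\eta>0$. Let $f=g+h$ and $\mathcal Z=f^{-1}(0)\cap Q$. We first
bound $\int_{\mathcal Z}|ds|$, splitting $\mathcal Z$ into three parts. Let $A$
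be a large absolute constant. On $\mathcal Z$ we have $|st|\le C\eta$.

If $|s|\ge A\eta$, all zeros of $f(s,\cdot)$ satisfy $|t|\le1$. On that interval
$|\partial_tf|\ge c|s|$, so there is at most one zero. This part contributes at
most $\pi/\alpha$.

Consider the part where $|s|<A\eta\le|t|$. By the same argument with $s$ and $t$
exchanged, it is contained in a graph $s=s(t)$, and on it
\[
|s'(t)|=\Big|\frac{\partial_tf}{\partial_sf}\Big|\le\frac{C\eta}{|t|}.
\]
It contributes at most $C\eta\log(1/\eta)$.

In the square $|s|,|t|<A\eta$, the second derivatives of $f$ along the two
diagonal directions do not vanish. Each diagonal segment thus contains at most
two zeros, and this part has length at most $C\eta$.

The same reasoning applies to $\int_{\mathcal Z}|dt|$. Therefore
\begin{equation}\label{e:l1}
\Hc^1(\mathcal Z)\le\int_{\mathcal Z}(|ds|+|dt|)
\le\frac\pi\alpha+\frac\pi\beta+C\eta^{3/4}.
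\end{equation}

Put $r=|h(0)|^{1/2}$, and let $A'$ be another large absolute constant. If
$r\le A'\eta$, the lemma follows from \eqref{e:l1}. Otherwise, on the disc
$|w|\le3$ the function $w\mapsto r^{-2}f(rw)$ differs in $C^1$ by at most
$C(1/A'+\eta)$ from $\pm2\alpha\beta w_1w_2\pm1$. The zero set of the latter is a
hyperbola, whose tangent at a vertex is diagonal. For $A'$ large and $\eta_0$
small, $\mathcal Z$ therefore contains an arc of length at least $cr$ on which
$|ds|+|dt|\ge\frac65\,d\Hc^1$. This improves the first inequality in \eqref{e:l1}
by $cr/5$.
\end{proof}

\subsection{Proof of Proposition \ref{p:grid}: summing over the crossings}

After a translation, $\theta_1=\theta_2=0$. Write $f=g+h$, where
\begin{align*}
g(x)&=\cos(\xi_1\cdot x)+\cos(\xi_2\cdot x),\\
h(x)&=(a_2-1)\cos(\xi_2\cdot x)+\sum_{k\ge3}a_k\cos(\xi_k\cdot x+\theta_k).
\end{align*}
Then $\int h^2d\mu=\varepsilon^2/2$. The vectors $(\xi_1\pm\xi_2)/2$ are
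perpendicular. Their lengths $\alpha,\beta$ lie in $[\frac23,\frac34]$ and
satisfy $\alpha^2+\beta^2=1$. The nodal set of $g$ is a rectangular grid, and
\[
\rho(g)=\frac{\alpha+\beta}\pi\le\frac{\sqrt2}\pi,
\]
with equality only if $\xi_1\perp\xi_2$. It is thus enough to show that
$\rho(f)<\rho(g)$ when $0<\varepsilon\le\varepsilon_0$.

Tile $T$ by the rectangles $Q$ centred at the crossings of this grid. On each of
them $g$ has the form considered in Lemma~\ref{l:cell}. Let
$\eta_Q=\|h\|_{C^2(Q)}$. All frequencies of $h$ have length $1$, so by Sobolev's
inequality the average of $\eta_Q^2$ over the rectangles is at most
$C\varepsilon^2$. Hence the average of $\eta_Q^{3/4}$ is at most
$C\varepsilon^{3/4}$. Call $Q$ \emph{bad} if $\eta_Q>\eta_0$. The bad rectangles
form a fraction at most $C\varepsilon^2$ of the total.

\smallskip
\noindent\emph{The bad rectangles.}
For $0<\delta<1/2$ we have $\mu(|g|\le\delta)\le C\delta\log(1/\delta)$. So
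\[
\mu(|f|<\varepsilon)\le\mu\big(|g|\le2\varepsilon^{2/3}\big)
+\mu\big(|h|>\varepsilon^{2/3}\big)\le C\varepsilon^{2/3}\log\frac1\varepsilon .
\]
By Lemma~\ref{l:conc} with $\delta=\varepsilon$, the bad rectangles contribute at
most $C\varepsilon^{2/3}\log(1/\varepsilon)$ to $\rho(f)$.

\smallskip
\noindent\emph{Many crossings are opened.}
Half of the crossings form the set
\[
X=\{x\in T:\ \xi_1\cdot x\equiv\pi,\ \ \xi_2\cdot x\equiv0\pmod{2\pi}\},
\]
a coset of a finite subgroup of $T$. A character $e^{i\zeta\cdot x}$ of $T$ has
mean zero on $X$ unless $\zeta=q_1\xi_1+q_2\xi_2$ with $q_1,q_2\in\Z$. If in
addition $|\zeta|\le4$, then $\frac9{10}(q_1^2+q_2^2)\le16$, and so
$|q_1|+|q_2|\le5$. Since $f$ is $10$-free, a sum of at most four vectors
$\pm\xi_k$ with $k\ge3$ can be of this form only if its terms cancel in pairs.
The first four moments of $h$ on $X$ therefore equal those of
\[
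Y=(a_2-1)+\sum_{k\ge3}a_k\cos\phi_k,
\]
with independent uniform phases. We have $\E Y^2\ge\varepsilon^2/2$ and
$\E Y^4\le3(\E Y^2)^2$. By the Paley--Zygmund inequality,
$|h|\ge\varepsilon/2$ on at least one twelfth of $X$. For small $\varepsilon_0$,
at least $1/30$ of all the rectangles are therefore not bad and have
$|h|\ge\varepsilon/2$ at their centre.

\smallskip
Applying Lemma~\ref{l:cell} to every rectangle that is not bad and adding up, we
obtain
\[
\rho(f)\le\rho(g)-c\sqrt\varepsilon+C\varepsilon^{3/4}
+C\varepsilon^{2/3}\log\frac1\varepsilon .
\]
The right side is smaller than $\rho(g)$ if $\varepsilon_0$ is small enough. \qed

\end{document}
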